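\documentclass{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\begin{document}
\title{Equations of Geodesic Deviation and Finite-Gap Potentials along All Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all pseudo-Riemannian spaces of dimension $n\ge3$ in which the equations of geodesic deviation along every non-null geodesic form a Schr\"odinger spectral problem with one scalar potential. They are the locally symmetric spaces and the intersections of a light cone with a quadric. The potential is then necessarily finite-gap, all deviation vectors are expressed through its Baker--Akhiezer function, and the Korteweg--de Vries dependence on parameters follows from the geometry. The complete Riemannian spaces of this kind are listed. Every real $N$-gap and every $N$-soliton potential with $N\le n$ occurs in one of them. The $n$-dimensional cigar is the only non-symmetric one with a decaying potential along every geodesic.
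\end{abstract}

\section{Introduction}

The inverse scattering transform and the finite-gap method are built on the spectral problem
\begin{equation}\label{i1}
-\psi''+u(s)\psi=E\psi .
\end{equation}
Now let $M$ be a connected smooth manifold of dimension $n\ge3$ with a metric $g$ of any signature, and let $v$ be the tangent vector of a non-null geodesic with natural parameter $s$. Replacing $g$ by $-g$ if necessary, we take $g(v,v)=1$. In a parallel frame of $v^\perp$ the deviation vector $\eta$ obeys the Jacobi equation
\begin{equation}\label{i2}
\eta''+R_v\eta=0,\qquad R_v\eta=R(\eta,v)v,
\end{equation}
where $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$.

Dryuma and Konopelchenko \cite{DK} proposed to solve (\ref{i2}) as a matrix Schr\"odinger equation along the $x$-lines of a metric
\begin{equation}\label{i3}
dx^2+h_{jk}(x,y)\,dy_j\,dy_k .
\end{equation}
Varlamov \cite{Var} developed this proposal for $n=3$ and $n=4$ by means of the Zakharov--Shabat and three-wave problems. He treated particular cases and left multi-soliton solutions for later work. Both papers deal with a single congruence of geodesics. The spectral parameter is added to both sides of (\ref{i2}), and the evolution in $y$ is postulated. There is also a difficulty of symmetry. In an orthonormal frame $R_v$ is symmetric, while the squared Zakharov--Shabat system has off-diagonal entries $u_x$ and $-u_x$, so the direct identification forces $u_x=0$. In Appendix B we remove this difficulty in every dimension. We also see there that a single congruence puts no restriction on the potential.

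We therefore ask for a reduction along \emph{all} geodesics. We call $M$ a \emph{space of Schr\"odinger type} if along every non-null geodesic $R_v=C-u(s)I$ in a parallel frame, with a scalar function $u$ and a constant matrix $C$. Both may depend on the geodesic. Equation (\ref{i2}) then reads
\begin{equation}\label{i4}
-\eta''+u(s)\eta=C\eta ,
\end{equation}
which is (\ref{i1}) at the eigenvalues of $C$. The definition assumes nothing about the form of $u$.

Three groups of known results are close to this problem. First, Killing tensors produce deviation vectors \cite{CZS}, and an integrable geodesic flow has an integrable deviation equation \cite{Baz,CHKK}. These general theorems do not identify the operator in (\ref{i2}).

Second, finite-gap potentials are related to the Neumann system and to geodesics on quadrics \cite{Mos,Ves,Kn}, and more generally to Benenti systems \cite{BSM,BKM}. The closest work is that of Konyaev and Matveev \cite{KM}. They obtain finite-gap potentials from geodesics of the metric geodesically equivalent to the ellipsoid, which is the generic metric (\ref{ca}) below. There the Schr\"odinger operator is an auxiliary object. We show that it is the Jacobi operator of the metric itself.

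Third, the condition on the Ricci tensor that we shall meet defines the Sinyukov spaces \cite{Sin,For} (see also \cite[Ch.~16]{Bes}). Our Riemannian spaces also belong to the $\mathfrak P$-spaces of Berndt and Vanhecke \cite{BV}, in which $R_v$ has a parallel eigenframe; these authors classified the three-dimensional ones locally. So the local metrics are not new. To our knowledge, the characterization by (\ref{i4}), the finite-gap form of the Jacobi operator with its energies, and the global statements about it are new. Spaces with general matrix potentials along all geodesics are not classified here.

In section 2 we introduce the quadric metrics and prove that, together with the locally symmetric ones, they exhaust the spaces of Schr\"odinger type (Theorem \ref{t1}). We then show that $u$ is finite-gap, solve (\ref{i4}) along every non-null geodesic (Theorem \ref{t2}), and derive the KdV dependence on parameters (Theorem \ref{t3}). In section 3 we list the complete Riemannian spaces (Theorem \ref{t4}) and consider the finite-gap, multi-soliton and decaying cases (Theorems \ref{t5}--\ref{t7}).

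\section{Spaces of arbitrary dimension and signature}

\subsection{The quadric metrics}

Let $V$ be an $(n+2)$-dimensional space with a nondegenerate indefinite scalar product $\la\,,\ra$, and let $A$ be a self-adjoint operator on $V$. We consider
\begin{equation}\label{e1}
M_A=\{X\in V:\ \la X,X\ra=0,\ \la AX,X\ra=1\},\qquad g=\la dX,dX\ra .
\end{equation}
The normals $X$ and $AX$ span a plane of signature $(1,1)$, so $M_A$, if not empty, is a pseudo-Riemannian $n$-manifold. Adding a constant to $A$ does not change it. If $X^0$ is another section of the light cone, then
\begin{equation}\label{e2}
g=\la dX^0,dX^0\ra/q,\qquad q=\la AX^0,X^0\ra .
\end{equation}
For example, a flat metric of any signature divided by any polynomial of degree at most two has this form. Changing the signs of $\la\,,\ra$ and $A$ replaces $g$ by $-g$.

Put $\rho=\frac12\la AX,AX\ra$, $\xi=\operatorname{grad}\rho$ and $Y=AX-\rho X$. Then $Y$ is a null normal with $\la X,Y\ra=1$. For tangent fields $a,b$ the flat derivative $D$ of $V$ has the form
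\begin{equation}\label{e3}
D_aX=a,\qquad D_aY=Pa,\qquad D_ab=\nabla_ab-g(Pa,b)X-g(a,b)Y,
\end{equation}
with a self-adjoint $P$. Write $(a\wedge b)c=g(b,c)a-g(a,c)b$. Flatness of (\ref{e3}) is equivalent to the Gauss and Codazzi equations
\begin{equation}\label{e4}
R(a,b)=Pa\wedge b+a\wedge Pb,\qquad(\nabla_aP)b=(\nabla_bP)a .
\end{equation}
Thus $P$ is the Schouten tensor. Differentiating $AX=Y+\rho X$ and using the self-adjointness of $A$, we find
\begin{equation}\label{e5}
AX=Y+\rho X,\qquad Ab=Lb+d\rho(b)X,\qquad AY=\rho Y+\xi+\tau X,
\end{equation}
where $L=P+\rho I$ and $\tau=\la AY,Y\ra$. In particular $\tr A=\tr L+2\rho$. The tangential part of the derivative of the second relation is
\begin{equation}\label{e6}
(\nabla_aL)b=-g(a,b)\xi-d\rho(b)a .
\end{equation}

Let $X(s)$ be a unit geodesic and $v=X'$. Denote by $C$ the operator $w\mapsto(Lw)^\perp$ on $v^\perp$. By (\ref{e6}), $g((\nabla_vL)w,\tilde w)=0$ for $w,\tilde w\perp v$, so $C$ is constant in a parallel frame. By (\ref{e4}), $R_vw=(Pw)^\perp+g(Pv,v)w$. Hence
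\begin{equation}\label{e7}
R_v=C-uI,\qquad u=2\rho-g(Lv,v)=4\rho+\tr C-\tr A .
\end{equation}
Thus {\it every $M_A$ is of Schr\"odinger type}. We fix the additive constant in $u$ by (\ref{e7}). Finally, (\ref{e3}) gives $X''=-g(Pv,v)X-Y$, that is,
\begin{equation}\label{e8}
-X''+uX=AX .
\end{equation}

\subsection{Classification of the spaces of Schr\"odinger type}

\begin{thm}\label{t1}
A space of dimension $n\ge3$ is of Schr\"odinger type if and only if it is locally symmetric or locally isometric to some $M_A$. If it is simply connected and not locally symmetric, it admits an isometric immersion into some $M_A$.
\end{thm}

\begin{proof}
Sufficiency follows from (\ref{e7}), and from the constancy of $R_v$ in the symmetric case. Let $M$ be of Schr\"odinger type.

\emph{Step 1: the tensor $\nabla R$.} For non-null $v$ the operator $(\nabla_vR)(\cdot,v)v$ on $v^\perp$ equals $\varphi(v)I$. Taking the trace shows that $\varphi$ is a cubic form. We obtain the polynomial identity
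$$g(v,v)\,g\big((\nabla_vR)(w,v)v,w\big)=\varphi(v)\big[g(v,v)g(w,w)-g(v,w)^2\big].$$
For $n\ge3$ the polynomial $g(v,v)$ is irreducible, so it divides $\varphi$. Write $\varphi(v)=-4g(v,v)g(\xi,v)$ with a vector field $\xi$, and put
$$B_ab=-g(\xi,a)b-g(\xi,b)a-g(a,b)\xi,\qquad T_a(b,c)=B_ab\wedge c+b\wedge B_ac .$$
Since $B_ab=B_ba$, the tensor $T$ satisfies the second Bianchi identity. For $w\perp v$,
$$g(T_v(w,v)v,w)=g(v,v)g(B_vw,w)+g(B_vv,v)g(w,w)=\varphi(v)g(w,w).$$
Lemma \ref{l1} of Appendix A now gives $\nabla R=T$. If $\xi\equiv0$, the space is locally symmetric. Assume that $\xi\not\equiv0$.

Splitting $R$ into its Weyl part $\mathfrak W$ and its Schouten part, we get $\nabla\mathfrak W=0$ and $\nabla_aP=B_a$. The trace of the last equation shows that $\xi=\operatorname{grad}\rho$ with $\rho=-\tr P/(n+2)$. Hence $L=P+\rho I$ satisfies (\ref{e6}).

\emph{Step 2: $\mathfrak W=0$.} (Compare the theory of parallel Weyl tensors \cite{DR}.) Since $\mathfrak W$ is parallel, $R(a,b)\cdot\mathfrak W=0$. Differentiation gives $T_e(a,b)\cdot\mathfrak W=0$. At a point where $\xi\ne0$, Lemma \ref{l2} provides $e$ such that the operators $T_e(a,b)$ span the whole orthogonal Lie algebra. So $\mathfrak W$ is invariant at this point, and is therefore a tensor of constant curvature. Being trace-free, it vanishes there, and being parallel, it vanishes everywhere. Thus (\ref{e4}) holds.

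\emph{Step 3: the Hessian of $\rho$.} Let $\mathcal Ha=\nabla_a\xi$. The Ricci identity for $\nabla_aP=B_a$ is $[R(a,b),P]=[a\wedge b,\mathcal H]$. By (\ref{e4}) the left side equals $[a\wedge b,P^2]$. Hence $\mathcal H-P^2$ commutes with all $a\wedge b$, and
\begin{equation}\label{e9}
\mathcal H=P^2-\tau I
\end{equation}
for some function $\tau$.

\emph{Step 4: the operator $A$.} We use the Cartan--Thomas (tractor) construction \cite{BEG}. On the bundle $\R X\oplus TM\oplus\R Y$ extend $g$ by taking $X,Y$ null, orthogonal to $TM$, with $\la X,Y\ra=1$. Formulas (\ref{e3}) define a metric connection $D$, which is flat by (\ref{e4}). Formulas (\ref{e5}) define a self-adjoint field $A$. Direct substitution gives $(D_aA)X=0$ and
$$(D_aA)b=(\nabla_aL)b+g(a,b)\xi+d\rho(b)a+g\big((\mathcal H-P^2+\tau)a,b\big)X=0 .$$
Since $D_aA$ is self-adjoint, it equals $\theta(a)X\otimes X$ for a 1-form $\theta$. Differentiate once more and use flatness. The $TM\otimes X$ component gives $\theta(b)a-\theta(a)b=0$, so $\theta=0$.

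On a simply connected domain we trivialize the bundle by parallel sections. Then $A$ becomes a constant operator, and $X$ becomes a map into $M_A$. This map is isometric because $D_aX=a$.
\end{proof}

Step 1 needs only an open cone of directions at each point, for example the timelike ones. Moreover $\xi$ is proportional to the gradient of the scalar curvature. Hence {\it a space of Schr\"odinger type with constant scalar curvature is locally symmetric}. In particular, the Schwarzschild, Reissner--Nordstr\"om and Kerr--Newman metrics do not admit the reduction (\ref{i4}) along all timelike geodesics.

\subsection{Solutions of the equations of geodesic deviation}

In a locally symmetric space (\ref{i2}) has constant coefficients, so it remains to consider $M_A$. Along a unit geodesic we introduce three monic polynomials of degrees $n+2$, $n$ and $n-1$:
$$F(E)=\det(E-A),\qquad Q(s,E)=\det(E-L),\qquad W(E)=\det(E-C).$$
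Only $Q$ depends on $s$.

Put $G=(E-A)^{-1}$ and $r=\la GX,X\ra$. From (\ref{e8}) and $\la X,X\ra=0$ we have
$$r'=2\la GX,v\ra,\qquad r''=2\la Gv,v\ra+2(u-E)r .$$
Therefore
\begin{equation}\label{e10}
\tfrac12rr''-\tfrac14r'^2-(u-E)r^2=\la GX,X\ra\la Gv,v\ra-\la GX,v\ra^2 .
\end{equation}
Take the basis $X,v,e_1,\dots,e_{n-1},Y$ of $V$, where the $e_j$ span $v^\perp$. In this basis $r$ is the entry of $G$ in row $Y$ and column $X$. The right side of (\ref{e10}) is, up to sign, the minor of $G$ with rows $Y,v$ and columns $X,v$. By Jacobi's theorem on the minors of an inverse matrix, these two quantities equal the complementary minors of $E-A$ divided by $\pm F$. By (\ref{e5}) the complementary minors are $\pm Q$ and $\pm W$. The signs are fixed as $E\to\infty$, where
$$r\sim E^{-2},\qquad\la Gv,v\ra\sim E^{-1},\qquad\la GX,v\ra=O(E^{-3}).$$
So $r=Q/F$, the right side of (\ref{e10}) is $W/F$, and
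\begin{equation}\label{e11}
\tfrac12QQ''-\tfrac14Q'^2-(u-E)Q^2=F(E)W(E).
\end{equation}
Differentiating, we obtain
\begin{equation}\label{e12}
Q'''=4(u-E)Q'+2u'Q .
\end{equation}
For the coefficients of $Q=\sum_{k=0}^nQ_kE^{n-k}$ this means
\begin{equation}\label{e13}
Q_0=1,\qquad Q_{k+1}'=-\tfrac14Q_k'''+uQ_k'+\tfrac12u'Q_k,\qquad Q_{n+1}=0 .
\end{equation}
Comparing coefficients in (\ref{e11}) shows by induction that each $Q_k$ is a polynomial in $u$, its derivatives and the coefficients of $FW$.

The relations (\ref{e13}) are the $n$-th stationary KdV equation, and (\ref{e11}) defines its spectral curve \cite[Ch.~1]{GH}. We call the solutions of such equations \emph{finite-gap}, allowing singular curves.

\begin{thm}\label{t2}
Along every unit geodesic of $M_A$ the potential in (\ref{i4}) is finite-gap, with spectral curve $y^2=-F(E)W(E)$. The energies in (\ref{i4}) are the $n-1$ roots of $W$. Put
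\begin{align}
\sigma(s,s_0,E)&=\sqrt{Q(s,E)Q(s_0,E)}\;\frac1y\sinh\Big(y\int_{s_0}^s\frac{dt}{Q(t,E)}\Big),\label{e14}\\
J(s,s_0)&=\frac1{2\pi i}\oint\sigma(s,s_0,E)\,(E-C)^{-1}dE .\label{e15}
\end{align}
Here the root equals $Q(s_0,E)$ at $s=s_0$, and the contour is a circle enclosing the eigenvalues of $C$ and those of $L$ on $[s_0,s]$. Then every solution of (\ref{i2}) is
\begin{equation}\label{e16}
\eta(s)=J(s,s_0)\,\eta'(s_0)-\partial_{s_0}J(s,s_0)\,\eta(s_0).
\end{equation}
\end{thm}

\begin{proof}
The first two statements are (\ref{e11}) and (\ref{i4}). Where $Q\ne0$, consider the Baker--Akhiezer functions $\psi_\pm=Q^{1/2}\exp(\pm y\int ds/Q)$. They satisfy
$$\psi_\pm''/\psi_\pm=\big(\tfrac12QQ''-\tfrac14Q'^2+y^2\big)/Q^2=u-E .$$
So on the contour $\sigma$ is the solution of (\ref{i1}) with $\sigma=0$ and $\sigma'=1$ at $s=s_0$. This solution is an entire function of $E$. The function $-\partial_{s_0}\sigma$ is the solution with initial data $1,0$. The integral (\ref{e15}) substitutes $C$ for $E$ in these entire functions, which gives (\ref{e16}).
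\end{proof}

The formula covers all signatures and all degenerations, including Jordan blocks of $C$. When the roots of $FW$ are simple, $u$ and $\psi_\pm$ are given by the Its--Matveev theta-function formulas \cite{IM,GH}.

\subsection{Dependence on parameters}

Write
$$\adj(E-L)=\sum_{k=0}^{n-1}K_kE^{n-1-k},\qquad I_k=g(K_kv,v).$$
It is known that, for a self-adjoint $L$ satisfying an equation of the form (\ref{e6}), the functions $I_0=g(v,v),I_1,\dots,I_{n-1}$ Poisson commute on $TM\cong T^*M$, in any signature (\cite{BM}; see also \cite[\S2.1]{KM}). For unit $v$, Cramer's rule gives $W=\sum I_kE^{n-1-k}$.

Let $t_k$ be the time of the Hamiltonian flow of $\frac12I_k$, so that $t_0=s$. These flows carry unit geodesics to unit geodesics and preserve $W$. The base point moves with velocity $K_kv$.

By (\ref{e6}),
$$Q'=-\tr\big(\adj(E-L)\nabla_vL\big)=2\,d\rho\big(\adj(E-L)v\big),$$
that is, $Q_{k+1}'=2\,\partial\rho/\partial t_k$. By (\ref{e7}), $u-4\rho$ is preserved by all the flows. Hence
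\begin{equation}\label{e17}
\partial u/\partial t_k=2Q_{k+1}',\qquad k=0,\dots,n-1 .
\end{equation}
In view of (\ref{e13}), these are the equations of the KdV hierarchy. In particular $Q_1=\frac12u+c$ with $c=-\frac12(\tr A+\tr C)$, and
$$u_{t_1}=-\tfrac14u_{sss}+\tfrac32uu_s+cu_s .$$

Suppose that $v$ is a cyclic vector of $L$. Then the vectors $K_kv$ are independent, so $t_0,\dots,t_{n-1}$ are local coordinates on $M_A$. The resolvent identity gives
$$g\big(\adj(\lambda-L)v,\adj(\mu-L)v\big)=\frac{W(\lambda)Q(\mu)-W(\mu)Q(\lambda)}{\mu-\lambda}.$$
Also $g(K_0v,K_kv)=I_k$. Put $x=\sum_{k\ge0}I_kt_k$ and $y_k=t_k$ for $k\ge1$, and let $H$ be the remainder of $Q$ on division by $W$. Then $g$ takes the form (\ref{i3}) with
\begin{equation}\label{e18}
\sum_{j,k\ge1}h_{jk}\lambda^{n-1-j}\mu^{n-1-k}=\frac{W(\lambda)H(\mu)-W(\mu)H(\lambda)}{\mu-\lambda}.
\end{equation}
We have proved the following.

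\begin{thm}\label{t3}
Under the flows of the integrals $\frac12I_k$, the potential of the deviation equation evolves by the KdV hierarchy (\ref{e17}), and the energies are preserved. Near a unit vector that is cyclic for $L$, the KdV times define semi-geodesic coordinates. In them the metric (\ref{e18}) is a differential polynomial in $u$.
\end{thm}

For $n=3$ we have $H=H_1E+H_0$, and the metric of \cite{DK,Var} becomes
$$dx^2-H_1\,dy^2-2H_0\,dy\,dz+(I_2H_1-I_1H_0)\,dz^2 .$$

\section{Complete Riemannian spaces}

\subsection{The complete metrics}

\begin{thm}\label{t4}
A complete simply connected Riemannian space of Schr\"odinger type is either symmetric or isometric to the universal covering of one of the spaces
\begin{align}
&S^n\subset\R^{n+1},&&g=|dx|^2\big/\textstyle\sum_{i=1}^{n+1}b_ix_i^2,&&b_i>0;\label{ca}\\
&\R^n,&&g=|dx|^2\big/\big(1+\textstyle\sum_{i=1}^{n}b_ix_i^2\big),&&b_i\ge0;\label{cb}\\
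&\R^n\setminus\R^{n-m},&&g=|dx|^2\big/\textstyle\sum_{i=1}^{m}b_ix_i^2,&&b_i>0,\ \ 2\le m\le n.\label{cc}
\end{align}
All these spaces are complete and of Schr\"odinger type.
\end{thm}

\begin{proof}
In the non-symmetric case the immersion of Theorem \ref{t1} is a covering of a component of $M_A$, and this component is complete. Here $V$ is Lorentzian. By (\ref{e2}) the component is a connected component $\Omega$ of $\{q>0\}$ in the round sphere, with the metric divided by $q$. A boundary point with $dq\ne0$ would lie at finite distance. So all boundary points of $\Omega$ are critical zeros of $q$.

If $\Omega=S^n$, then $\la AZ,Z\ra\to+\infty$ at infinity of the hyperboloid $\la Z,Z\ra=-1$. Its minimum there is a timelike eigenvector of $A$. So $A$ is diagonal in an orthonormal basis, with timelike eigenvalue $a_0$ and spacelike eigenvalues $a_1,\dots,a_{n+1}$. We obtain (\ref{ca}) with $b_i=a_i-a_0$.

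Otherwise a boundary point gives a null eigenvector of $A$, and after a shift its eigenvalue is zero. Choose coordinates in which this vector is the $X_+$-axis and
$$\la X,X\ra=\textstyle\sum X_i^2-2X_-X_+,\qquad X^0=(X_-,X_i,X_+)=(1,x_i,\tfrac12|x|^2).$$
Then $g=|dx|^2/q$ with a polynomial $q$ of degree at most two. If $\Omega=\R^n$, a similarity of $\R^n$ brings $g$ to the form (\ref{cb}).

If $\Omega\ne\R^n$, move a boundary point to the origin, so that $q$ becomes a quadratic form. A segment from $\Omega$ to a point with $q<0$ would meet the boundary in a simple zero of $q$. Hence $q\ge0$, and we obtain (\ref{cc}), or hyperbolic space if $m=1$.

Conversely, all three metrics have the form (\ref{e2}). The first is compact. The other two are complete because $\sqrt q\le{\rm const}\,(1+|x|)$, and in (\ref{cc}) also $\sqrt q\le{\rm const}\cdot{\rm dist}(x,\R^{n-m})$.
\end{proof}

For (\ref{cb}) and (\ref{cc}), with $\varepsilon=1$ and $\varepsilon=0$ respectively, we have
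\begin{equation}\label{f1}
A(X_-,X_i,X_+)=(0,\,b_iX_i,\,-\varepsilon X_-),\qquad F=E^2\textstyle\prod_{i=1}^n(E-b_i),
\end{equation}
where $b_i=0$ for $i>m$ in the case (\ref{cc}).

\subsection{Solutions of the equations of geodesic deviation in the complete spaces}

We now solve the inverse problem of finding a space and a geodesic for a given potential. We use the following remark. If a curve in $M_A$ satisfies $-X''+uX=AX$ for some function $u$, then $\la X',X'\ra=-\la X,X''\ra=1$ and $X''$ is normal. So the curve is a unit geodesic, and by (\ref{e8}) its potential is $u$.

\subsubsection{$N$-gap potentials}

Let $u$ be a smooth real $N$-gap potential with band edges $E_0<\dots<E_{2N}$. Then \cite[Ch.~1]{GH} there is a polynomial $\hat Q=\prod_{j=1}^N(E-\mu_j(s))$ with $\mu_j\in[E_{2j-1},E_{2j}]$ that satisfies (\ref{e11}) with right side $\prod_m(E-E_m)$.

Put $a_0=E_0$, $a_1=E_1$ and $a_{N+1}=E_{2N}$. For $1\le j<N$, denote the two ends of the band $[E_{2j},E_{2j+1}]$ by $a_{j+1}$ and $w_j$, in either order. Choose $a_{N+2},\dots,a_{n+1}>a_0$ arbitrarily.

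\begin{thm}\label{t5}
Let $1\le N\le n$. The sphere (\ref{ca}) with $b_i=a_i-a_0$ has a geodesic along which (\ref{i2}) splits into the equations (\ref{i1}) with the given $N$-gap potential $u$ and the energies $w_1,\dots,w_{N-1},a_{N+2},\dots,a_{n+1}$.
\end{thm}

\begin{proof}
We use squared eigenfunctions, as in \cite{Mos,Ves}. A solution of (\ref{e12}) is a quadratic form in two solutions of (\ref{i1}) with unit Wronskian, and the left side of (\ref{e11}) is the determinant of this form. Hence at each $E=a_i$ with $i\le N+1$, the function $\hat Q$ is plus or minus the square of a real solution of (\ref{i1}).

Let $\hat F=\prod_{i=0}^{N+1}(E-a_i)$. Since $a_j\le\mu_j\le a_{j+1}$, the residue of $\hat Q/\hat F$ is negative at $a_0$ and non-negative at the other poles. So
$$\frac{\hat Q}{\hat F}=-\frac{X_0^2}{E-a_0}+\sum_{i=1}^{N+1}\frac{X_i^2}{E-a_i},\qquad-X_i''+uX_i=a_iX_i .$$
Put $X_i=0$ for $i>N+1$, and take $A=\operatorname{diag}(a_i)$ with $X_0$ timelike. The expansion $\hat Q/\hat F=E^{-2}+\dots$ shows that $X\in M_A$. Thus $X$ is a geodesic with potential $u$.

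Finally $Q=Fr=\Pi\hat Q$ with $\Pi=\prod_{i>N+1}(E-a_i)$. Then (\ref{e11}) gives $W=\Pi\prod_j(E-w_j)$.
\end{proof}

In particular, the bound $n$ on the number of gaps given by Theorem \ref{t2} is attained.

\subsubsection{$N$-soliton potentials}

Let $\kappa_1>\dots>\kappa_N>0$ and $\nu_j>0$. Put
$$\gamma_j=\nu_je^{-\kappa_js},\qquad\Gamma_{jk}=\delta_{jk}+\frac{\gamma_j\gamma_k}{\kappa_j+\kappa_k},\qquad\phi=\Gamma^{-1}\gamma .$$
The general reflectionless potential with $N$ bound states and its Jost function are \cite{KaM,GGKM}
\begin{equation}\label{f2}
u=-2(\ln\det\Gamma)'',\qquad\chi(s,p)=e^{-ps}\Big(1-\sum_l\frac{\phi_l\gamma_l}{\kappa_l+p}\Big).
\end{equation}
The function $\chi$ solves (\ref{i1}) with $E=-p^2$. The bound states are $\phi_j=\nu_j\chi(s,\kappa_j)$, and the ground state $\phi_1$ is positive. We set
$$\kappa_{N+1}=0,\qquad z_j=\sqrt{2/\kappa_j}\,\phi_j\quad(j\le N),\qquad z_{N+1}=\chi(s,0).$$

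\begin{thm}\label{t6}
Let $1\le N\le n$. In (\ref{cb}) take $b_i=\kappa_1^2-\kappa_{i+1}^2$ for $i\le N$, and arbitrary $b_i\ge0$ for $i>N$. For all $\nu_1,\dots,\nu_N$ the curve
\begin{equation}\label{f3}
x_i=\frac{z_{i+1}}{\sqrt{b_i}\,z_1}\quad(i\le N),\qquad x_i=0\quad(i>N)
\end{equation}
is a unit geodesic. Along it (\ref{i2}) splits into the equations (\ref{i1}) with the $N$-soliton potential (\ref{f2}) and the energies
$$-\kappa_2^2,\dots,-\kappa_N^2,\qquad b_{N+1}-\kappa_1^2,\dots,b_n-\kappa_1^2 .$$
\end{thm}

\begin{proof}
Let $\mathsf K=\operatorname{diag}(\kappa_1,\dots,\kappa_N)$. Then $\mathsf K\Gamma+\Gamma\mathsf K=2\mathsf K+\gamma\gamma^T$. Multiply by $\phi^T\mathsf K^{-1}$ on the left and by $\mathsf K^{-1}\phi$ on the right. This gives $(1-\gamma^T\mathsf K^{-1}\phi)^2=1-2\phi^T\mathsf K^{-1}\phi$, that is,
\begin{equation}\label{f4}
z_1^2+\dots+z_{N+1}^2=1 .
\end{equation}
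So the curve (\ref{f3}) in $M_A$ has $X_-=z_1$, $X_i=z_{i+1}/\sqrt{b_i}$ for $i\le N$, and $2X_-X_+=\sum X_i^2$.

The Wronskians $\omega_i=z_1z_{i+1}'-z_1'z_{i+1}$ satisfy $\omega_i'=-b_iz_1z_{i+1}$. With (\ref{f4}) this yields $(\sum\omega_i^2/b_i)'=(z_1^2)'$. Both functions vanish as $s\to+\infty$, so they are equal. Hence
$$\la X',X'\ra=z_1^2|x'|^2=z_1^{-2}\textstyle\sum\omega_i^2/b_i=1 .$$

Replace the operator (\ref{f1}) by $A-\kappa_1^2$, and consider $Z=-X''+uX-AX$. All its components except $Z_+$ vanish by construction. Also $-Z_+X_-=\la Z,X\ra=\la X',X'\ra-1=0$. So $Z=0$, and the curve is a geodesic with potential $u$.

It remains to find $W$. We have
$$r=\sum_i\frac{X_i^2}{E+\kappa_1^2-b_i}-\frac{\sum_iX_i^2}{E+\kappa_1^2}+\frac{X_-^2}{(E+\kappa_1^2)^2}.$$
As $s\to+\infty$, $r$ tends to $1/(E(E+\kappa_1^2))$, while $r'$, $r''$ and $u$ tend to zero. Since (\ref{e10}) equals $W/F$, we obtain $W=F/(E(E+\kappa_1^2)^2)$. Its roots are the listed energies.
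\end{proof}

Thus one complete metric contains all $N$-soliton potentials with a given spectrum, and the norming constants select the geodesic. All deviation vectors along it are elementary. At an energy $-p^2$ with $p\ne0,\pm\kappa_j$ their components are combinations of the Jost functions $\chi(s,\pm p)$. At $p=0$ they are combinations of $\chi$ and $\partial_p\chi$. At $p=\kappa_j$ they are combinations of $\phi_j$ and the growing solution
$$\lim_{p\to\kappa_j}\Big[\chi(s,-p)-\frac{\nu_j^2\,\chi(s,p)}{p-\kappa_j}\Big].$$

\subsubsection{Decaying potentials along all geodesics}

Consider (\ref{cb}) with all $b_i=1$. With $|x|=\sinh\varrho$ it becomes
\begin{equation}\label{f5}
g=\frac{|dx|^2}{1+|x|^2}=d\varrho^2+\tanh^2\!\varrho\;g_{S^{n-1}},
\end{equation}
the $n$-dimensional analogue of Hamilton's cigar \cite{Ham}. Its radial and tangential sectional curvatures are $2\operatorname{sech}^2\varrho$ and $1+\operatorname{sech}^2\varrho$.

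Every geodesic lies in a plane through the origin and satisfies $\varrho'^2+\ell^2\coth^2\varrho=1$ with $0\le\ell<1$. Hence $\kappa\cosh\varrho=\cosh\kappa s$, where $\kappa=\sqrt{1-\ell^2}$ and the origin of $s$ is suitably chosen. In this plane $R_v=2\operatorname{sech}^2\varrho$. In the $n-2$ orthogonal directions
$$R_v=2\varrho'^2\operatorname{sech}^2\varrho+(1-\varrho'^2)(1+\operatorname{sech}^2\varrho)=2\operatorname{sech}^2\varrho+\ell^2 .$$
So along \emph{every} geodesic the deviation equations are
\begin{equation}\label{f6}
-\eta''-2\kappa^2\operatorname{sech}^2(\kappa s)\,\eta=k^2\eta,\qquad k=0\ \text{ or }\ k=\ell .
\end{equation}
This is the one-soliton problem, and its spectral parameter is the angular momentum. The solutions are $(\pm ik-\kappa\tanh\kappa s)e^{\pm iks}$ for $k\ne0$, and $\tanh\kappa s$, $1-\kappa s\tanh\kappa s$ for $k=0$.

\begin{thm}\label{t7}
Let $M$ be a complete, simply connected, non-symmetric Riemannian space of Schr\"odinger type. Suppose that along every geodesic, as $s\to+\infty$, the potential has a finite limit and all its derivatives tend to zero. Then $M$ is homothetic to (\ref{f5}). In particular, all its potentials are one-soliton ones, up to an additive constant.
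\end{thm}

\begin{proof}
The $Q_k$ are differential polynomials in $u$. So (\ref{e11}) gives in the limit $FW=(E-u_\infty)Q_\infty^2$. Thus $FW$ has exactly one root of odd multiplicity.

Let $\lambda_1<\dots<\lambda_k$ be the distinct eigenvalues of $L$ at a point, with multiplicities $m_i$. Let $v_i$ be the corresponding components of $v$. Then
$$W=\prod_i(E-\lambda_i)^{m_i}\sum_i\frac{|v_i|^2}{E-\lambda_i}.$$
By the choice of $v$, the $k-1$ zeros of the sum can be placed anywhere in the intervals $(\lambda_i,\lambda_{i+1})$, in particular away from the roots of $F$. They are then simple roots of $FW$. Hence $k\le2$, and for $k=2$ the polynomial $F\prod(E-\lambda_i)^{m_i-1}$ is a square.

By (\ref{e6}), $L$ cannot be scalar on an open set where $d\rho\ne0$. So there is an open set on which $d\rho\ne0$, $k=2$ and the multiplicities are constant. For orthonormal eigenfields $e,\tilde e$ with the same eigenvalue, (\ref{e6}) gives
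$$d\rho(\tilde e)=-g((\nabla_eL)e,\tilde e)=0 .$$
Thus $d\rho$ vanishes on every multiple eigenspace. It follows that one eigenvalue is simple and the other, say $b$, has multiplicity $n-1$. By (\ref{e5}), $A-b$ annihilates the corresponding spacelike $(n-1)$-plane. So $(E-b)^{n-1}$ divides $F$. Since $F\cdot(E-b)^{n-2}$ is a square, we get
$$F=(E-b)^n(E-a)^2$$
for some $a$.

We now go through the list of Theorem \ref{t4}. The case (\ref{ca}) is impossible, since there $a_0$ is a simple root of $F$. In the other two cases we use (\ref{f1}).

If $b\ne0$, then all $b_i=b$. This gives (\ref{f5}) up to scale, or the symmetric space $\R\times S^{n-1}$.

If $b=0$, we may take $b_1=b_2=a$ and the other $b_i$ equal to zero. Then (\ref{cc}) is the locally symmetric space $H^{n-1}\times S^1$, and (\ref{cb}) with $a=0$ is flat. For (\ref{cb}) with $a>0$, the kernel of $A$ has dimension $n-1$ and contains a null vector. So it contains no spacelike $(n-1)$-plane, and this case does not occur.
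\end{proof}

\section*{Appendix A}

The first lemma is standard; we include the proof for completeness.

\begin{lem}\label{l1}
Let $S_z$ be an algebraic curvature tensor depending linearly on $z$ and satisfying the second Bianchi identity. If $S_v(w,v,v,w)=0$ for all $v,w$, then $S=0$.
\end{lem}

\begin{proof}
Put $\alpha=S_z(w,v,v,w)$, $\beta=S_v(z,w,v,w)$ and $\delta=S_w(v,z,v,w)$. Polarizing the hypothesis in $v$ gives $\alpha=2\beta$. Polarizing it in $w$ gives $S_v(z,v,v,w)=0$, and the derivative of this identity with respect to $v$ in the direction $w$ gives $\delta=\beta$. The Bianchi identity is $\alpha+\beta+\delta=0$. Hence $\alpha=0$ for all $z,v,w$, and so $S_z=0$.
\end{proof}

\begin{lem}\label{l2}
If $\xi\ne0$, there is a vector $e$ for which the map $a\wedge b\mapsto B_ea\wedge b+a\wedge B_eb$ is invertible.
\end{lem}

\begin{proof}
Let $t=g(\xi,e)$ and $d^2=g(e,e)g(\xi,\xi)$. The eigenvalues of $-B_e$ are $t$, taken $n-2$ times, and $2t\pm d$. The eigenvalues of our map are, up to sign, their pairwise sums, which lie among $2t$, $4t$ and $3t\pm d$. These are non-zero if we take $e=\xi$ for non-null $\xi$, or any $e$ with $t\ne0$ for null $\xi$.
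\end{proof}

\section*{Appendix B}

Here we give the reduction for a single congruence. Let $\Lambda$ be a constant real diagonal matrix of order $n-1$, and let $\mathcal N(x,y)$ be any smooth real antisymmetric matrix of the same order. Define $\Psi$ and a metric by
$$\Psi_x=(\Lambda+\mathcal N)\Psi,\qquad\Psi(0,y)=I,\qquad g=dx^2+|\Psi\,dy|^2 .$$
The $x$-lines are geodesics, and the fields $\partial/\partial y_j$ are deviation vectors along them. In the orthonormal frame dual to $\Psi\,dy$ these vectors are the columns of $\Psi$.

The shape operator of the hypersurfaces $x={\rm const}$ is the symmetric part of $\Psi_x\Psi^{-1}$, which is $\Lambda$. Hence $\nabla_x=\partial_x-\mathcal N$ in this frame, and
$$R_v=-(\nabla_x^2\Psi)\Psi^{-1}=-\Lambda^2-[\Lambda,\mathcal N].$$
This matrix is symmetric, as it must be.

For $n=3$ and $\Lambda=\operatorname{diag}(\kappa,-\kappa)$ the equation for $\Psi$ is the Zakharov--Shabat problem. For $n=4$ it is the three-wave problem. Both are taken at an imaginary value of the spectral parameter. So the reductions sought in \cite{Var} hold in a rotating frame, in every dimension and for every such potential $\mathcal N$. The dependence of $\mathcal N$ on $y$ is arbitrary, in contrast with Theorem \ref{t3}.

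\end{document}
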